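# F-sets of infinite and transfinite width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferraguti and Micheli conjectured that non-trivial $F$-sets of every width in $\{0,1,2,\dots,\infty\}$ exist over every finite field $\mathbb F_q$. Giannoni proved the finite-width part for $q\ge4$. We complete the proof of the conjecture for every $q\ge4$, and then go beyond it. For every $q\equiv1\pmod4$, and for almost all other $q$, we construct $F$-sets whose nullity filtration has any prescribed countable ordinal length. For $q\equiv1\pmod 4$, an explicit recursion realises every countable rooted tree as an $F$-set. For $q=2,3$, we prove that compositions of polynomials of bounded degree, on which all known constructions rest, never give positive finite width. The unrestricted problem for these two fields remains open.

## 1. Introduction

Let $I_q$ be the set of monic irreducible polynomials in $\mathbb F_q[X]$. For $f,g\in I_q$ write $f\prec g$ if $f\mid g(X)-g(0)$. We then call $f$ a *predecessor* of $g$, and $g$ a *successor* of $f$. An *$F$-set* is a subset of $I_q$ that contains all predecessors of its members. It is *non-trivial* if it is not $I_q$.

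For an $F$-set $A$, let $A'$ be the set of members of $A$ that have a successor in $A$. The *nullity filtration* is defined by $A^{(0)}=A$ and $A^{(\alpha+1)}=(A^{(\alpha)})'$. The *width* $w(A)$ is the least integer $n$ for which $A^{(n)}$ is finite, or $\infty$ if there is none [FM].

We continue the filtration through the ordinals by taking intersections at limit stages. The *ordinal width* $W(A)$ is the least ordinal $\alpha$ for which $A^{(\alpha)}$ is finite, if there is one. It equals $w(A)$ when $w(A)$ is finite, and it is countable whenever it exists.

### Previous results

- Andrade, Miller, Pratt and Trinh [AMPT] constructed infinite non-trivial $F$-sets for primes $q\equiv2,5\pmod9$.
- Ferraguti and Micheli [FM] constructed them for all $q$. They obtained widths $1$ and $2$ for $q\ge4$. They obtained non-trivial sets of width $\infty$ when $q\equiv3\pmod4$, when $q\equiv5\pmod8$, and for the primes of [AMPT]. They conjectured that non-trivial $F$-sets of every width exist for every $q$.
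- Giannoni [G, Theorem 1.1] proved that for every $q\ge4$ and every integer $r\ge1$ there is a non-trivial $F$-set of width $r$. His set is an undetermined term of the filtration of a larger set.

These are the strongest results I know of. They leave open width $\infty$ for even $q\ge4$, and for $q\equiv1\pmod8$ other than the primes of [AMPT]. They also leave open positive finite width for $q=2,3$. None of these papers produces a set of infinite ordinal width.

### New results

**Theorem A.** *Let $q\ge4$. For every $w\in\{1,2,\dots\}\cup\{\infty\}$ there are $2^{\aleph_0}$ non-trivial $F$-sets of width $w$. In particular, the Ferraguti–Micheli conjecture holds for every $q\ge4$.*

The finite case is deduced from Giannoni's theorem. No other result of this paper depends on that theorem, except the summary following Theorem D.

The main result is Theorem B. Call $q$ *good* if $\mathbb F_q$ has a *seed*, a finite configuration described in Definition 5.1.

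**Theorem B.** *Let $q$ be good, let $\alpha\ge1$ be a countable ordinal, and let $D\ge1$. There are $2^{\aleph_0}$ non-trivial $F$-sets $A$ such that*

- *$A^{(\gamma)}$ is infinite for every $\gamma<\alpha$, and $A^{(\alpha)}=\{X\}$;*
- *every member of $A$ other than $X$ has degree greater than $D$.*

*Thus the ordinal widths occurring over $\mathbb F_q$ are exactly the countable ordinals. The following prime powers are good:*

1. *every $q\equiv1\pmod4$;*
2. *every $q$ with $4\le q\le19$, and $q=2^n$ for $2\le n\le10$;*
3. *for each odd prime $\ell$, all sufficiently large $q\equiv1\pmod\ell$;*
4. *all but finitely many powers of each prime $p\ge5$;*
5. *$2^n$ and $3^n$ for a set of exponents $n$ of density one;*
6. *a set of primes of relative density one.*

For $q\equiv1\pmod4$ we control the whole successor relation. Let $\mathcal T$ be the set of finite sequences of positive integers. Write $\sigma k$ for $\sigma$ followed by $k$. Write $\tau<\sigma$ if $\tau$ is a proper initial segment of $\sigma$.

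**Theorem C.** *Let $q\equiv1\pmod4$. There is a generator $b$ of $\mathbb F_q^*$ such that $1-b$ is a non-square. For any such $b$, define*
$$f_\varnothing=X,\qquad f_{(k)}=X^{(q-1)^k}-b,\qquad f_{\sigma k}=\bigl(f_\sigma\,(f_\sigma+b)\bigr)^{(q-1)^k}-b\quad(\sigma\ne\varnothing).$$
*These polynomials are distinct and irreducible. For $\sigma\neq\varnothing$, the predecessors of $f_\sigma$ are exactly the $f_\tau$ with $\tau<\sigma$.*

*Hence every countable rooted tree, with its ancestor relation, is isomorphic to a non-trivial $F$-set with the relation $\prec$, apart from the loop $X\prec X$. The $f_\sigma$ with $\sigma$ of length at most $r$ form an $F$-set of width exactly $r$.*

For example, one may take $b=3$ over $\mathbb F_5$.

Say that an $F$-set has *bounded type* if, for some $D$, each member is a composition of polynomials in $\mathbb F_q[X]$ of degree at most $D$. All the non-trivial examples in [AMPT], [FM] and [G] have bounded type, as do those constructed here for Theorems A–C.

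**Theorem D.** *Let $q\in\{2,3\}$.*

1. *Every infinite $F$-set of bounded type has width $\infty$, and has no ordinal width.*
2. *The following are equivalent:*
   - *(a) some $F$-set has positive finite width;*
   - *(b) some infinite $F$-set has an ordinal width;*
   - *(c) for some finite $S\subset I_q$, there are infinitely many $f\in I_q$ such that $f-f(0)$ is a product of powers of members of $S$.*

Combined with the examples of [AMPT] and [FM], this determines the widths of non-trivial $F$-sets of bounded type over every finite field. All widths occur if $q\ge4$, and exactly $0$ and $\infty$ occur if $q=2,3$.

**What is not proved.** I do not decide whether (c) holds, so the conjecture remains open for $q=2,3$. I also do not know whether every $q\ge4$ is good.

**Method.** Power substitutions already appear in [AMPT], [FM] and [G]. The new step is to alternate them with the map $(X+s)^\ell-s^\ell$, which creates a completely known set of new predecessors. Such alternation would normally produce more and more critical values, each imposing an irreducibility condition. We choose the exponents so that every power substitution sends the nonzero critical values back into a fixed set of at most two elements. Finitely many conditions then give irreducibility on an infinitely branching tree.

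## 2. Preliminaries

If $f\prec g$ and $f\ne X$, then $Xf\mid g-g(0)$, so
$$\deg f<\deg g.\tag{1}$$
Hence every finite subset of $I_q$ lies in a finite $F$-set.

Let $A$ be an $F$-set. A predecessor of a member of $A$ lies in $A'$, so $A'$ is an $F$-set. By induction, so is every $A^{(\alpha)}$. If $A\ne\varnothing$, then every $A^{(\alpha)}$ contains $X$, since $X\prec g$ for all $g\in I_q$. If $A\subseteq B$ are $F$-sets, then $A^{(\alpha)}\subseteq B^{(\alpha)}$. For finite $n$, induction gives
$$f\in A^{(n)}\iff\text{there is a chain } f=f_0\prec f_1\prec\dots\prec f_n\text{ in }A.\tag{2}$$

An *infinite ladder* is a chain $f_1\prec f_2\prec\cdots$ with $f_1\ne X$. Its members are distinct by (1).

**Lemma 2.1.** *An $F$-set has an ordinal width if and only if it contains no infinite ladder. In that case the ordinal width is countable.*

*Proof.* By transfinite induction, an infinite ladder in $A$ lies in every $A^{(\alpha)}$. So no term of the filtration is finite.

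Conversely, since $A$ is countable, $A^{(\gamma+1)}=A^{(\gamma)}$ for some countable $\gamma$. Every member of $A^{(\gamma)}$ then has a successor in $A^{(\gamma)}$. If there is no infinite ladder, this forces $A^{(\gamma)}\subseteq\{X\}$. ∎

## 3. An irreducibility criterion

Put
$$M=\begin{cases}(q-1)/2&\text{if }q\equiv3\pmod4,\\ q-1&\text{otherwise.}\end{cases}$$
The prime divisors of $M$ are the *admissible* primes of [G]. They exist exactly when $q\ge4$. If $p$ is admissible, then $\mathbb F_q$ contains $p$ distinct $p$-th roots of unity, and $-1$ is a $p$-th power in $\mathbb F_q$. Throughout, $0$ counts as a $p$-th power.

A *layer* is a polynomial $\pm(X+a)^p+v$ with $p$ admissible and $a,v\in\mathbb F_q$. We call $v$ its *critical value*. The next lemma is the standard argument by Capelli's lemma and norms; see [JB] and [FMS] for the quadratic case.

**Lemma 3.1.** *Let $L_1,\dots,L_n$ be layers, with degrees $p_j$ and critical values $v_j$, and let $z\in\mathbb F_q$. Suppose that for each $j$ the element*
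$$(L_1\circ\dots\circ L_{j-1})(v_j)-z$$
*is not a $p_j$-th power in $\mathbb F_q$. Then $L_1\circ\dots\circ L_n-z$ is irreducible.*

*Proof.* Put $G_0=X-z$ and $G_j=G_{j-1}\circ L_j$. Each $G_j$ has leading coefficient $\pm1$. Suppose $G_{j-1}$ is irreducible. Write $L_j=\epsilon(X+a)^{p_j}+v_j$ with $\epsilon=\pm1$.

Let $x$ be a root of $G_j$. Then $\theta=L_j(x)$ is a root of $G_{j-1}$. Put $K=\mathbb F_q(\theta)\subseteq\mathbb F_q(x)$. The norm of $\epsilon(\theta-v_j)$ from $K$ to $\mathbb F_q$ is $\pm G_{j-1}(v_j)$. This is not a $p_j$-th power, by the hypothesis and because $-1$ is one. Hence $\epsilon(\theta-v_j)$ is not a $p_j$-th power in $K$.

A binomial of prime degree with no root in a field is irreducible over that field. So $Y^{p_j}-\epsilon(\theta-v_j)$ is irreducible over $K$. It has $x+a$ as a root, and therefore
$$[\mathbb F_q(x):\mathbb F_q]=p_j\deg G_{j-1}=\deg G_j.$$
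Thus $G_j$ is irreducible. ∎

In particular, if $\ell$ is admissible and $a$ is not an $\ell$-th power, then $X^{\ell^t}-a$ is irreducible for all $t\ge0$.

## 4. Proof of Theorem A

**Infinite width.** Fix an admissible prime $\ell$.

For $a\in\mathbb F_q$, every monic irreducible factor of $Y^{\ell^t}-a$ has the form $Y^{\ell^j}-a'$ with $a'\in\mathbb F_q$. Indeed, the polynomial is itself irreducible if $t=0$ or if $a$ is not an $\ell$-th power. Otherwise $a=c^\ell$, and we apply induction to
$$Y^{\ell^t}-a=\prod_{\zeta^\ell=1}\bigl(Y^{\ell^{t-1}}-\zeta c\bigr).$$

Let $E$ be the set of all irreducible polynomials of the form $(X+1)^{\ell^t}-a$, with $t\ge0$ and $a\in\mathbb F_q$. For such an $f$ we have $f-f(0)=(X+1)^{\ell^t}-1$. By the previous paragraph with $Y=X+1$, the set $E$ is an $F$-set.

Let $\ell^e$ be the largest power of $\ell$ dividing $q-1$, and let $\eta\in\mathbb F_q^*$ have order $\ell^e$. Then $\eta$ is not an $\ell$-th power, so $h_t=(X+1)^{\ell^t}-\eta$ lies in $E$ for every $t$. Since $\eta^{\ell^e}=1$,
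$$h_t\ \big|\ (X+1)^{\ell^{t+e}}-1=h_{t+e}-h_{t+e}(0).$$
So $h_e\prec h_{2e}\prec\cdots$ is an infinite ladder in $E$.

For $k\ge1$, the irreducible polynomial $X^{\ell^k}-\eta$ has $X$ as its only predecessor. It is not in $E$, because the coefficient of $X$ in $(X+1)^{\ell^k}$ is nonzero. Therefore the sets
$$E\cup\{X^{\ell^k}-\eta:k\in J\},\qquad J\subseteq\{1,2,\dots\},$$
are distinct $F$-sets. They have width $\infty$ by Lemma 2.1. They are non-trivial, since all their members have degree a power of $\ell$.

**Finite width $r\geq 1$.** Let $B$ be a non-trivial $F$-set of width $r$, as given by [G, Theorem 1.1]. For each $f$ in the infinite set $B^{(r-1)}\setminus B^{(r)}$, use (2) to choose a chain
$$f=f_0\prec\dots\prec f_{r-1}=:t(f)$$
in $B$. By (2) again, $t(f)$ has no successor in $B$. By (1), the map $t$ is finite-to-one, so its image $\Theta$ is infinite.

For infinite $J\subseteq\Theta$, let $B_J\subseteq B$ be the smallest $F$-set containing $J$. Then $B_J^{(r)}\subseteq B^{(r)}$ is finite, while $B_J^{(r-1)}\supseteq t^{-1}(J)$ is infinite. So $w(B_J)=r$. Every member of $B_J\setminus J$ has a successor in $B$, so $B_J\cap\Theta=J$. The sets $B_J$ are therefore distinct.

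Finally, $\{X\}$ has width $0$, so the conjecture holds for $q\ge4$. ∎

## 5. Realising trees and ordinals

Let $\ell$ be admissible and let $s\in\mathbb F_q^*$. Put
$$Z=\{s(\zeta-1):\zeta^\ell=1,\ \zeta\ne1\},\qquad \psi=(X+s)^\ell-s^\ell=X\prod_{z\in Z}(X-z).$$

**Definition 5.1.** Let $N>1$ be an integer whose prime factors are all admissible. Let $\epsilon=\pm1$ and $V\subseteq\mathbb F_q$, and put $R_k=\epsilon\,\psi(X)^{N^k}$ for $k\ge1$. The tuple $(\ell,s,N,\epsilon,V)$ is a *seed* if:

- **(S1)** for every prime $p\mid N$, no element of $Z$ is a $p$-th power;
- **(S2)** for all $v\in V$ and $z\in Z$, the element $v-z$ is not an $\ell$-th power;
- **(S3)** $R_k(V\cup\{-s\})\subseteq V$ for all $k\ge1$.

Fix a seed. For $\sigma=(k_1,\dots,k_n)\in\mathcal T$ with $n\geq1$, define
$$\Phi_\sigma=R_{k_n}\circ\dots\circ R_{k_2}\circ X^{N^{k_1}}.$$
Let $B_\sigma$ consist of the $\ell-1$ polynomials $\pm(\Phi_\sigma-z)$, $z\in Z$, with the sign chosen to make them monic. Put $B_\varnothing=\{X\}$.

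**Proposition 5.2.** *The sets $B_\sigma$ are pairwise disjoint subsets of $I_q$. If $\sigma\ne\varnothing$ and $g\in B_\sigma$, then the set of predecessors of $g$ is exactly $\bigcup_{\tau<\sigma}B_\tau$.*

*Proof. Irreducibility.* Write $\Phi_\sigma$ as a composition of layers of two kinds: the layers $\pm X^p$ with $p\mid N$, and the layer $\psi$. Each of them fixes $0$. We check the hypothesis of Lemma 3.1 for $z\in Z$.

A layer $\pm X^p$ has critical value $0$, and the layers to its left send $0$ to $0$. The element $0-z$ is not a $p$-th power, by (S1) and because $-1$ is a $p$-th power.

The layer $\psi$ inside $R_{k_i}$ has critical value $\psi(-s)$. The layers to its left send this value to
$$v=(R_{k_n}\circ\dots\circ R_{k_i})(-s).$$
By (S3), $v\in V$. By (S2), $v-z$ is not an $\ell$-th power.

So $\Phi_\sigma-z$ is irreducible.

*Predecessors.* Since $\Phi_\sigma(0)=0$, every $g\in B_\sigma$ satisfies $g-g(0)=\pm\Phi_\sigma$. Also
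$$\Phi_{(k)}=X^{N^k},\qquad \Phi_{\sigma k}=\epsilon\Bigl(\Phi_\sigma\prod_{z\in Z}(\Phi_\sigma-z)\Bigr)^{N^k}.$$
By induction on the length of $\sigma$, the monic irreducible factors of $\Phi_\sigma$ are exactly the members of the $B_\tau$ with $\tau<\sigma$.

*Disjointness.* The members of $B_{(k_1,\dots,k_j)}$ have degree $d_j=\ell^{j-1}N^{k_1+\dots+k_j}$, and $1<d_1<\dots<d_n$. If $g\in B_\sigma$, then $d_1,\dots,d_n$ are exactly the degrees greater than $1$ that occur among $g$ and its predecessors. So $g$ determines $d_1,\dots,d_n$, and these determine $\sigma$. ∎

A *subtree* of $\mathcal T$ is a nonempty subset closed under initial segments. By Proposition 5.2, every subtree $T$ gives an $F$-set
$$A(T)=\bigcup_{\sigma\in T}B_\sigma .$$
It is non-trivial, since $X$ is its only linear member.

If $T$ has no infinite branch, it carries the usual ordinal rank
$$\rho_T(\sigma)=\sup\{\rho_T(\sigma k)+1:\sigma k\in T\},\qquad\sup\varnothing=0.$$
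The rank strictly decreases along proper extensions.

**Lemma 5.3.** *If $T$ has no infinite branch, then for every ordinal $\gamma$,*
$$A(T)^{(\gamma)}=\{X\}\cup\bigcup\{B_\sigma:\sigma\in T,\ \sigma\ne\varnothing,\ \rho_T(\sigma)\ge\gamma\}.$$

*Proof.* We use induction on $\gamma$. The case $\gamma=0$ is clear. The limit case follows because the $B_\sigma$ are disjoint.

Assume the formula for $\gamma$, and let $g\in B_\sigma$ with $\varnothing\ne\sigma\in T$. By Proposition 5.2, $g\in A(T)^{(\gamma+1)}$ if and only if some proper extension of $\sigma$ in $T$ has rank at least $\gamma$. This is equivalent to $\rho_T(\sigma)\ge\gamma+1$. ∎

**Proof of the first assertion of Theorem B.** We define by recursion, for each countable ordinal $\alpha$, a subtree $T_\alpha$ with no infinite branch whose root has rank $\alpha$.

Put $T_0=\{\varnothing\}$. For $\alpha\ge1$, choose ordinals $\alpha_1\le\alpha_2\le\cdots$ below $\alpha$ with $\sup_k(\alpha_k+1)=\alpha$. If $\alpha$ is a successor, a constant sequence will do. For an infinite set $J$ of positive integers, put
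$$T_{\alpha,J}=\{\varnothing\}\cup\{k\tau:k\in J,\ \tau\in T_{\alpha_k}\},$$
where $k\tau$ is $k$ followed by $\tau$. This subtree has no infinite branch. Its node $(k)$ has rank $\alpha_k$, so its root has rank $\alpha$. Let $T_\alpha$ be the case $J=\{1,2,\dots\}$.

Now let $A=A(T_{\alpha,J})$. Every node other than the root has rank less than $\alpha$, so Lemma 5.3 gives $A^{(\alpha)}=\{X\}$. If $\gamma<\alpha$, then $\alpha_k\ge\gamma$ for all large $k$. So $A^{(\gamma)}$ contains infinitely many of the sets $B_{(k)}$, and is infinite.

Different sets $J$ give different $F$-sets. If $N^{\min J}>D$, then every member of $A$ other than $X$ has degree greater than $D$. There are $2^{\aleph_0}$ such infinite sets $J$. ∎

## 6. Existence of seeds

### 6.1. The case $q\equiv1\pmod4$, and proof of Theorem C

Let $c$ generate $\mathbb F_q^*$. We have
$$1-c^{-1}=(-c^{-1})(1-c),$$
where $-c^{-1}$ is a non-square and $1-c\ne0$. So exactly one of $1-c$ and $1-c^{-1}$ is a non-square. Since $c^{-1}$ is also a generator, a generator $b$ with $1-b$ a non-square exists.

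For any such $b$, take
$$(\ell,s,N,\epsilon,V)=(2,\,-b/2,\,q-1,\,1,\,\{1\}).$$
Then $Z=\{b\}$ and $\psi=X(X-b)$. Condition (S1) holds because $b$ is a generator. Condition (S2) holds because $1-b$ is a non-square. The values $\psi(1)=1-b$ and $\psi(-s)=-s^2$ are nonzero, so their $(q-1)^k$-th powers equal $1$. This gives (S3), and $q$ is good.

For this seed $B_\sigma=\{f_\sigma\}$, with $f_\sigma$ as in Theorem C. Proposition 5.2 gives irreducibility, distinctness and the description of the predecessors.

Numbering the children of each vertex identifies any countable rooted tree with a subtree $T\subseteq\mathcal T$, and $A(T)$ realises it. Finally, let $T$ consist of the sequences of length at most $r$. A node of length $j$ then has rank $r-j$, so $w(A(T))=r$ by Lemma 5.3. ∎

### 6.2. Small fields

Let $q=2^n$. Suppose that $d\mid n$ and that $\ell=2^d-1$ is a prime not dividing $n$. Then $(q-1)/\ell\equiv n/d\not\equiv0\pmod\ell$, so no element of order $\ell$ is an $\ell$-th power.

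Take $(\ell,s,N,\epsilon,V)=(\ell,1,\ell,1,\{1\})$. The set $Z=\mathbb F_{2^d}\setminus\{0,1\}$ consists of elements of order $\ell$ and is stable under $z\mapsto1-z$. This gives (S1) and (S2). Since $-s=1$ and $\psi(1)=1$, (S3) holds. This covers every $n$ with $2\le n\le10$.

For $q=7,11,19$ the following are seeds.

| $q$ | $(\ell,s,N,\epsilon,V)$ | $Z$ | $\ell$-th powers |
|---|---|---|---|
| $7$ | $(3,4,3,-1,\{1\})$ | $\{4,5\}$ | $0,\pm1$ |
| $11$ | $(5,2,5,1,\{\pm1\})$ | $\{4,5,6,8\}$ | $0,\pm1$ |
| $19$ | $(3,10,9,1,\{\pm1\})$ | $\{3,5\}$ | $0,\pm1,\pm7,\pm8$ |

Conditions (S1) and (S2) can be read from the table. For $q=7$, the values $\psi(1)=5$ and $\psi(-s)=6$ both have cube $-1$, which gives (S3). For $q=11,19$, (S3) holds because $N=(q-1)/2$ and $\psi$ has no zero in $V\cup\{-s\}$.

Together with §6.1, this proves items 1 and 2 of Theorem B.

### 6.3. Large fields

We use Weil's bound in the following form. Let $r_0,\dots,r_m\in\mathbb F_q$ be distinct, and let $\chi_0,\dots,\chi_m$ be characters of $\mathbb F_q^*$, not all trivial. Then
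$$\Bigl|\sum_{x\in\mathbb F_q\setminus\{r_0,\dots,r_m\}}\ \prod_{i=0}^m\chi_i(x-r_i)\Bigr|\le m\sqrt q.\tag{3}$$
This is [LN, Theorem 5.41], applied to a character of order $q-1$ and a polynomial $\prod_i(X-r_i)^{e_i}$ with $1\le e_i\le q-1$.

**Proposition 6.1.** *Let $q\ge4$ with $q\not\equiv1\pmod4$. Let $\ell$ be the least prime factor of $M$, and let $t$ be the number of distinct prime factors of $M$. If*
$$\sqrt q>8\cdot4^{\ell}\,\ell^{\,2t+1},$$
*then $q$ is good.*

*Proof.* Here $M$ is odd. Take $N=M$, $\epsilon=1$ and $V=\{1,-1\}$. Every $x\in\mathbb F_q^*$ satisfies $x^M=\pm1$. If (S2) holds, then $V\cap Z=\varnothing$, so $\psi$ has no zero in $V\cup\{-s\}$, and (S3) follows. It remains to find $s\in\mathbb F_q^*$ satisfying (S1) and (S2).

Condition (S1) says that, for each prime $p\mid M$, the element $s$ avoids $b_p$ specified cosets of $(\mathbb F_q^*)^p$, where $b_p\le\ell-1$.

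For (S2), put
$$\Delta=\{\pm(\zeta-1):\zeta^\ell=1,\ \zeta\ne1\},\qquad m=|\Delta|\le2\ell-2.$$
Since $-1$ is an $\ell$-th power, (S2) says that $1-\delta s$ is not an $\ell$-th power for any $\delta\in\Delta$.

On $\mathbb F_q^*$, the indicator function of a coset $c(\mathbb F_q^*)^p$ is $\frac1p\sum_{\chi^p=1}\overline{\chi(c)}\,\chi$. So the indicator of the complement of $b$ distinct cosets is a linear combination of characters of order dividing $p$. The trivial character has coefficient $1-b/p$, and the absolute values of all the coefficients sum to at most $1+b$.

Let $\Omega=\mathbb F_q^*\setminus\{\delta^{-1}:\delta\in\Delta\}$. Multiplying these expansions, we write the indicator of the suitable $s\in\Omega$ as a linear combination of functions
$$\chi_0(s)\prod_{\delta\in\Delta}\chi_\delta(1-\delta s).$$
The absolute values of the coefficients sum to at most $\ell^t2^m$.

A product of characters of pairwise coprime orders is trivial only if each factor is trivial. So the term in which $\chi_0$ and all the $\chi_\delta$ are trivial has coefficient
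$$\Bigl(1-\frac1\ell\Bigr)^m\prod_{p\mid M}\Bigl(1-\frac{b_p}p\Bigr)\ge e^{-2}\ell^{-t}>\frac1{8\ell^t}.$$
Here we used $p\ge\ell$ and $(1-1/\ell)^{\ell-1}\ge e^{-1}$.

By (3), every other such function has a sum over $\Omega$ of absolute value at most $m\sqrt q$. The hypothesis also gives $|\Omega|=q-1-m\ge q/2$. Hence the number of suitable $s$ is at least
$$\frac q{16\,\ell^t}-\ell^t2^m m\sqrt q\ \ge\ \frac q{16\,\ell^t}-\frac{4^\ell\ell^{t+1}}2\sqrt q\ >0.\qquad∎$$

**Proof of items 3–6 of Theorem B.** Since $t!\le M<q$, we have $t=o(\log q)$. For bounded $\ell$, the hypothesis of Proposition 6.1 therefore holds for all large $q$. With §6.1 this gives:

> $(*)$ For each $L$, all but finitely many $q$ that have an admissible prime at most $L$ are good.

Item 3 follows at once.

A prime admissible for $q_0$ is admissible for every power of $q_0$, and every $q_0\ge4$ has an admissible prime. So all but finitely many powers of any prime power $q_0\ge4$ are good. This proves item 4.

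For item 5, let $p\in\{2,3\}$, and apply the last statement to $q_0=p^d$ for each prime $d\le L$. The exponents $n$ for which $p^n$ is not good then have upper density at most
$$\prod_{d\le L,\ d\text{ prime}}\Bigl(1-\frac1d\Bigr).$$
This tends to $0$ as $L\to\infty$.

For item 6, use $(*)$ and the prime number theorem for arithmetic progressions. The primes that are not good have upper relative density at most
$$\prod_{3\le\ell\le L,\ \ell\text{ prime}}\Bigl(1-\frac1{\ell-1}\Bigr).$$
This also tends to $0$. Theorem B is proved. ∎

## 7. The fields $\mathbb F_2$ and $\mathbb F_3$

The first lemma holds for every $q$.

**Lemma 7.1.** *Let $A$ be an infinite $F$-set with no infinite ladder. Then there is a finite set $S$ such that infinitely many members of $A$ have all their predecessors in $S$.*

*Proof.* Suppose not. Put $S_0=\{X\}$, and let $S_{n+1}$ be the set of $f\in A$ whose predecessors all lie in $S_n$. By our assumption each $S_n$ is finite. The sets $S_n$ increase. By (1) and induction on the degree, their union is $A$.

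Let $h(f)$ be the least $n$ with $f\in S_n$. Since $A$ is infinite, $h$ is unbounded. If $h(f)=n+1\ge2$, then $f$ has a predecessor $g$ with $h(g)=n$; otherwise $f$ would lie in $S_n$.

So $A$ contains arbitrarily long chains $f_1\prec\dots\prec f_n$ with $h(f_i)=i$. Ordered by extension, these chains form an infinite, finitely branching tree. König's lemma gives an infinite ladder, a contradiction. ∎

**Lemma 7.2.** *Let $q\in\{2,3\}$, and let $f\in I_q$ be a composition of polynomials in $\mathbb F_q[X]$ of degree at most $D$. If $f-f(0)$ has $\nu$ distinct roots in $\overline{\mathbb F}_q$, then $\deg f\le2D\nu$.*

*Proof.* We may assume $\deg f\ge2$, so that $c=f(0)\ne0$. After linear changes of variable between consecutive factors,
$$f-c=u_1\circ\dots\circ u_n,$$
where each $u_i$ is monic, $u_i(0)=0$, and $2\le d_i=\deg u_i\le D$. Since $f$ is irreducible over a finite field, its derivative is nonzero. By the chain rule, every derivative $u_i'$ is nonzero.

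Let $\nu_i$ be the number of distinct roots of $u_1\circ\dots\circ u_i$, with $\nu_0=1$. These roots are the preimages under $u_i$ of $\nu_{i-1}$ points. A preimage of multiplicity $e$ is a zero of $u_i'$ of order at least $e-1$. So $\nu_i\ge d_i\nu_{i-1}-(d_i-1)$, that is,
$$\nu_i-1\ge d_i(\nu_{i-1}-1).\tag{4}$$

Let $j$ be the largest index with $\nu_j=1$, and put $m=d_1\cdots d_j$. Then $u_1\circ\dots\circ u_j=X^m$, so
$$f=(X^m+c)\circ u_{j+1}\circ\dots\circ u_n.$$
Hence $X^m+c$ is irreducible. This forces $m\le2$:

- If $c=-1$, which always holds for $q=2$, then $1$ is a root, so $m=1$.
- If $q=3$ and $c=1$, then $m$ has no odd divisor $e>1$, since $X^{m/e}+1$ would be a proper factor. Also $4\nmid m$, since $X^4+1=(X^2+X+2)(X^2+2X+2)$.

If $j=n$, we are done. Otherwise $\nu_{j+1}\ge2$, and (4) gives $\nu-1\ge d_{j+2}\cdots d_n$. Therefore $\deg f=m\,d_{j+1}\cdots d_n\le2D(\nu-1)$. ∎

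**Proof of Theorem D.**

*Part 1.* Let $A$ be infinite and of bounded type, and suppose it has no infinite ladder. Take $S$ from Lemma 7.1. For infinitely many $f\in A$, the polynomial $f-f(0)$ has at most $\sum_{P\in S}\deg P$ distinct roots. By Lemma 7.2 these $f$ have bounded degree, which is impossible. So $A$ contains an infinite ladder, and Lemma 2.1 applies.

*Part 2.* Clearly (a) implies (b). By Lemmas 2.1 and 7.1, (b) implies (c).

Assume (c), and enlarge $S$ to a finite $F$-set. Let $A$ consist of $S$ and all $f\in I_q$ whose predecessors lie in $S$. Then $A$ is an infinite $F$-set with $A'\subseteq S$. So $w(A)=1$, which gives (a). ∎

For $q=2$ and $S=\{X,X+1\}$, condition (c) asks for infinitely many irreducible polynomials $1+X^a(X+1)^b$. These are the "Mersenne primes" of $\mathbb F_2[X]$ studied in [GR]. By Theorem D, any proof of the remaining cases of the conjecture must establish an infinitude statement of this kind for some finite $S$. By Lemma 7.2, the polynomials involved must have indecomposable composition factors of unbounded degree.

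## References

[AMPT] J. C. Andrade, S. J. Miller, K. Pratt and M.-T. Trinh, *Special sets of primes in function fields*, Integers 14 (2014), A18; arXiv:1309.5597.

[FM] A. Ferraguti and G. Micheli, *On the existence of infinite, non-trivial $F$-sets*, J. Number Theory 168 (2016); arXiv:1602.06608.

[FMS] A. Ferraguti, G. Micheli and R. Schnyder, *On sets of irreducible polynomials closed by composition*, arXiv:1604.05223 (2016).

[G] A. Giannoni, *$F$-sets of arbitrary finite width*, arXiv:2609.05305 (2026).

[GR] L. H. Gallardo and O. Rahavandrainy, *All even (unitary) perfect polynomials over $\mathbb F_2$ with only Mersenne primes as odd divisors*, Kragujevac J. Math. 49 (2025), 639–652.

[JB] R. Jones and N. Boston, *Settled polynomials over finite fields*, Proc. Amer. Math. Soc. 140 (2012), 1849–1863.

[LN] R. Lidl and H. Niederreiter, *Finite Fields*, 2nd ed., Cambridge University Press, 1997.
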